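\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{para}[thm]{\bf}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\la}{\mathrm{la}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\rmG}{\mathrm{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{{\mathscr{F}\!\ell}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
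\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of Pan's theorem]{A short proof of Pan's theorem on completed cohomology of Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pan proved that below middle degree the enveloping algebra acts on the locally analytic completed cohomology of a Hilbert modular variety through small quotients. We give a short proof from the same geometric inputs. It produces explicit annihilators: in dimension $d$ and degree $i$, the $d$-th power of a product of root vectors at $i+1$ distinct embeddings acts by zero.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\begin{para}
Let $p$ be a prime, let $F$ be a totally real field with $[F:\Q]=d$, and put $\rmG=\Res_{F/\Q}\GL_2$. Each neat compact open subgroup $K\subseteq\rmG(\A_f)$ gives a Hilbert modular variety
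\[
\Sh_{K,\bC}=\rmG(\Q)\backslash\bigl((\bC\setminus\R)^d\times\rmG(\A_f)\bigr)/K
\]
of complex dimension $d$. Fix a compact open subgroup $K^p\subseteq\rmG(\A_f^p)$. Shrinking the level $K_p$ at $p$ leads to Emerton's completed cohomology \cite{Eme06},
\[
\tilde H^i(K^p)=\varprojlim_n\varinjlim_{K_p}H^i(\Sh_{K^pK_p,\bC},\Z/p^n).
\]
\end{para}

\begin{para}
Choose a finite extension $E/\Q_p$ for which the set $\Sigma$ of embeddings $F\to E$ has $d$ elements. Let $\tilde H^i(K^p)^{\la}_E$ be the space of locally analytic vectors for $\rmG(\Q_p)$ in the Banach space $\tilde H^i(K^p)\otimes_{\Z_p}E$. It is a module over $\Lie\rmG_E=\prod_{\tau\in\Sigma}\mathfrak{gl}_2(E)$. We write $\fsl_{2,\tau}(E)$ for the copy of $\fsl_2(E)$ indexed by $\tau$, and $e_\tau,h_\tau,f_\tau$ for its standard basis. The aim of this note is to give a short proof of the main theorem of \cite{Pan26}.
\end{para}

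\begin{thm}[Pan]\label{MT}
Let $0\le i<d$. Then $\tilde H^i(K^p)^{\la}_E$ has a finite filtration by $\Lie\rmG_E$-submodules such that, for each graded piece, there are at least $d-i$ embeddings $\tau\in\Sigma$ for which the action of $U(\fsl_{2,\tau}(E))$ on that piece factors through a finite-dimensional $E$-algebra.
\end{thm}

We deduce it formally from the following explicit identity.

\begin{thm}\label{root}
Let $J\subseteq\Sigma$ and $i<|J|$. Then $\prod_{\tau\in J}e_\tau^{\,d}$ acts by zero on $\tilde H^i(K^p)^{\la}_E$.
\end{thm}

\begin{para}
The geometric inputs are those of \cite{Pan26}, and we do not reprove them. By work of Pan for modular curves \cite{Pan22} and of Rodr\'iguez Camargo in general \cite{RC22}, locally analytic completed cohomology is computed by a sheaf $\cO^{\la}$ which satisfies first-order differential equations coming from the flag variety $(\mathbb P^1)^d$. Lan and Pan \cite{LP26}, using a vanishing theorem of Bhatt, showed that the parallel twists $\cO^{\la}(-n,\dots,-n)$, $n\ge1$, have no cohomology below degree $d$. They deduced restrictions on the action of the center of the enveloping algebra.

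To reach Theorem \ref{MT}, Pan forms derived eigenspaces of the horizontal Cartan action on $\cO^{\la}$. He embeds graded pieces of their cohomology into subquotients of the higher cohomology of other twists and compares Casimir eigenvalues. A further induction, using BGG operators between twists of the eigenspaces, finishes his proof.

Our argument uses only the sheaves $\cO^{\la}(k)$, $k\in\Z^\Sigma$. Let $x_\tau,y_\tau$ be homogeneous coordinates on the $\tau$-th projective line. The differential equations allow us to define $\partial/\partial x_\tau$ and $\partial/\partial y_\tau$ on $\bigoplus_k\cO^{\la}(k)$, with $e_\tau=x_\tau\,\partial/\partial y_\tau$. So the operator in Theorem \ref{root} factors through the twist by $-d$ at the embeddings in $J$, and it is enough to show that this twist has no cohomology below degree $|J|$. This follows from the parallel case by means of the Koszul sequence on $\mathbb P^1$ and one polynomial identity.

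Several ideas are borrowed. That the Lie algebra action yields a differential operator into a negative twist, to which Kodaira vanishing applies, is taken from \cite[\S2.2]{Pan26}. There the operator is defined on an eigenspace of the horizontal action, whereas ours is defined on the whole sheaf. The partial derivatives are the $\mathrm{SL}_2$ case of the classical differential operators on the basic affine space; see \cite{BBP02}. Lemma \ref{factor}(2) is an explicit form of the translation argument of Beilinson and Bernstein \cite{BB81}, which was brought to this subject in \cite{LP26}.
\end{para}

Notation: for $J\subseteq\Sigma$, we let $\one_J\in\Z^\Sigma$ be the indicator function of $J$, and we put $\one_\tau=\one_{\{\tau\}}$.

\section{Proof of the main result}

\subsection{Recollections from \cite{RC22} and \cite{LP26}}

\begin{para}
Let $C$ be a completed algebraic closure of $E$, and choose an isomorphism $C\cong\bC$. Put $\mathfrak g=\Lie\rmG_C$. The flag variety of $\rmG_C$, as an adic space, is $\Fl=\prod_{\tau\in\Sigma}\mathbb P^1$. Its line bundles $\cO_\Fl(k)$, $k=(k_\tau)\in\Z^\Sigma$, are equivariant for $\prod_\tau\mathrm{SL}_2$. Let $\mathfrak n^0\subseteq\cO_\Fl\otimes_C\mathfrak g$ be the subbundle whose fiber at a point is the Lie algebra of the unipotent radical of the stabilizer of that point.

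Let $\cS$ be the inverse limit over $K_p$ of the topological spaces of the toroidally compactified adic Hilbert modular varieties of level $K^pK_p$ over $C$. It carries the sheaf of $C$-algebras $\cO^{\la}$ of locally analytic sections of the completed structure sheaf \cite[Definition 1.1.7]{RC22}, on which $\mathfrak g$ acts by derivations. The Hodge--Tate period map gives a continuous map $\pi:\cS\to\Fl$ and a $\mathfrak g$-equivariant ring homomorphism $\pi^{-1}\cO_\Fl\to\cO^{\la}$. For $k\in\Z^\Sigma$ put
\[
\cO^{\la}(k)=\cO^{\la}\otimes_{\pi^{-1}\cO_\Fl}\pi^{-1}\cO_\Fl(k),
\qquad
M^i(k)=H^i(\cS,\cO^{\la}(k)).
\]
This is ordinary sheaf cohomology, and $M^i(k)=0$ for $i<0$. The next theorem contains all that we use about Shimura varieties.
\end{para}

\begin{thm}[Rodr\'iguez Camargo, Lan--Pan]\label{input}
\leavevmode
\begin{enumerate}
\item The $\cO_\Fl$-linear extension of the action of $\mathfrak g$ on $\cO^{\la}$ vanishes on $\mathfrak n^0$.
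\item $M^i(0)\cong(\tilde H^i(K^p)\widehat\otimes_{\Z_p}C)^{\la}$ as $\mathfrak g$-modules. In particular, $\tilde H^i(K^p)^{\la}_E$ is a $\Lie\rmG_E$-submodule of $M^i(0)$.
\item $M^i(-n\one_\Sigma)=0$ for all $i<d$ and $n\ge1$.
\end{enumerate}
\end{thm}

\begin{proof}[References]
Parts (1) and (2) are Theorems 1.1.9 and 6.2.6 of \cite{RC22}. Part (3) is \cite[Theorem 4.3.4]{LP26} for the automorphic line bundle of parallel weight $n$. Its hypothesis, that some positive power of the bundle extends to an ample bundle on the minimal compactification, holds by Baily--Borel. The same three facts are recalled in \cite[\S2.1]{Pan26}, after derived pushforward to $\Fl$. The two formulations of (3) agree because $M^i(k)=H^i(\Fl,R\pi_*\cO^{\la}\otimes\cO_\Fl(k))$ by the projection formula.
\end{proof}

\subsection{Partial derivatives and the case of modular curves}

\begin{para}
Consider the sheaf of $\Z^\Sigma$-graded rings $\cA=\bigoplus_k\cO^{\la}(k)$. Each $\fsl_{2,\tau}(E)$ acts on it by derivations of degree $0$. Choose a basis $x_\tau,y_\tau$ of the standard representation $H^0(\Fl,\cO_\Fl(\one_\tau))$ such that, with the index $\tau$ omitted,
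\[
e(x)=0,\quad e(y)=x,\qquad h(x)=x,\quad h(y)=-y,\qquad f(x)=y,\quad f(y)=0.
\]
These sections are killed by $\fsl_{2,\sigma}(E)$ for $\sigma\ne\tau$. We regard them as sections of $\cA$ of degree $\one_\tau$, and also as multiplication operators. The open sets $\{x_\tau\ne0\}$ and $\{y_\tau\ne0\}$ cover $\cS$, and on each of them the named section is a unit of $\cA$.

For each $\tau$ we have
\begin{equation}\label{rel}
y^2e+xyh-x^2f=0\quad\text{on }\cA.
\end{equation}
Indeed, the stabilizer of a point $(x:y)=(a:b)$ of $\mathbb P^1$ is the stabilizer of the line spanned by $s=bx-ay$. The element $b^2e+abh-a^2f$ sends $x\mapsto as$, $y\mapsto bs$ and $s\mapsto0$, so it lies in the fiber of $\mathfrak n^0$. By Theorem \ref{input}(1), the derivation in \eqref{rel} therefore kills $\cO^{\la}$. It visibly kills every $x_\sigma$ and $y_\sigma$. Locally $\cA$ is generated over $\cO^{\la}$ by some of these sections and their inverses, and \eqref{rel} follows.
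\end{para}

\begin{lem}\label{partial}
For each $\tau$ there are derivations $\xi_\tau,\eta_\tau$ of $\cA$ of degree $-\one_\tau$ with
\[
\xi_\tau(x_\tau)=\eta_\tau(y_\tau)=1,\qquad
\xi_\tau(y_\tau)=\eta_\tau(x_\tau)=0,\qquad
e_\tau=x_\tau\eta_\tau .
\]
For $\sigma\ne\tau$, the operators $x_\tau,y_\tau,\xi_\tau,\eta_\tau$ commute with $x_\sigma,y_\sigma,\xi_\sigma,\eta_\sigma$.
\end{lem}

\begin{proof}
Omit $\tau$ and set
\[
\xi=\begin{cases}x^{-2}(ye+xh)&\text{on }\{x\ne0\},\\ y^{-1}f&\text{on }\{y\ne0\},\end{cases}
\qquad
\eta=\begin{cases}x^{-1}e&\text{on }\{x\ne0\},\\ y^{-2}(xf-yh)&\text{on }\{y\ne0\}.\end{cases}
\]
By \eqref{rel}, the formulas agree on the overlap and $e=x\eta$ on both open sets. The values on $x$ and $y$ can be read off. The last assertion holds because $x_\tau,y_\tau,e_\tau,h_\tau,f_\tau$ commute with $x_\sigma,y_\sigma,e_\sigma,h_\sigma,f_\sigma$.
\end{proof}

Let $\theta_\tau=x_\tau\xi_\tau+y_\tau\eta_\tau$ be the Euler operator. All these operators are maps of sheaves of $C$-vector spaces. They therefore act on $\bigoplus_kM^i(k)$, with the same degrees and the same relations.

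\begin{lem}\label{factor}
Let $J\subseteq\Sigma$, $k\in\Z^\Sigma$ and $m\ge1$.
\begin{enumerate}
\item If $M^i(k-m\one_J)=0$, then $\prod_{\tau\in J}e_\tau^m$ kills $M^i(k)$.
\item If $M^i(k-\one_J)=0$, then $\prod_{\tau\in J}\theta_\tau$ kills $M^i(k)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\eta_\tau$ commutes with $x_\tau$, we have $\prod_Je_\tau^m=(\prod_Jx_\tau^m)(\prod_J\eta_\tau^m)$. The right-hand factor maps $M^i(k)$ to $M^i(k-m\one_J)$, which gives (1). Likewise
\[
\prod_{\tau\in J}\theta_\tau=\sum_{J=A\sqcup B}
\Bigl(\prod_{\tau\in A}x_\tau\prod_{\tau\in B}y_\tau\Bigr)
\Bigl(\prod_{\tau\in A}\xi_\tau\prod_{\tau\in B}\eta_\tau\Bigr),
\]
and in each term the right-hand factor maps $M^i(k)$ to $M^i(k-\one_J)$.
\end{proof}

\begin{rem}
This settles the case $F=\Q$. Here $M^0(-1)=0$ by Theorem \ref{input}(3), so $e$ kills $M^0(0)$. As $\fsl_2(E)$ is simple, all of it acts by zero.
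\end{rem}

\subsection{The general case}

\begin{para}
We need vanishing for twists which are not parallel. Let $H_\tau$ be the operator on $\cA$ which equals $\theta_\tau-k_\tau$ on $\cO^{\la}(k)$. (It plays the role of the horizontal operator of \cite{Pan22,Pan26}.) The derivation $\theta_\tau$ fixes $x_\tau$ and $y_\tau$, and multiplication by either section raises $k_\tau$ by one. Hence $H_\tau$ commutes with $x_\tau$ and $y_\tau$. Together with Lemma \ref{partial}, this shows that the $H_\tau$ commute with each other and with all $x_\sigma,y_\sigma$.

For $\tau\in\Sigma$ and $m\ge1$, the sections $x_\tau^m,y_\tau^m$ have no common zero. So the Koszul sequence
\[
0\to\cO^{\la}(k-2m\one_\tau)\xrightarrow{(y_\tau^m,\,-x_\tau^m)}\cO^{\la}(k-m\one_\tau)^{\oplus2}\xrightarrow{(x_\tau^m,\,y_\tau^m)}\cO^{\la}(k)\to0
\]
is exact. It gives a long exact sequence
\begin{multline}\label{les}
\cdots\to M^{i-1}(k)\to M^i(k-2m\one_\tau)\to M^i(k-m\one_\tau)^{\oplus2}\\
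\to M^i(k)\to M^{i+1}(k-2m\one_\tau)\to\cdots
\end{multline}
whose maps commute with every $H_\sigma$.
\end{para}

\begin{prop}\label{vanall}
If $k_\tau\le-d$ for all $\tau\in\Sigma$, then $M^i(k)=0$ for $i<d$.
\end{prop}

\begin{proof}
For an integer $n\ge0$ put $P_n=\prod_{\tau\in\Sigma}(H_\tau-n)$. We claim that $P_n$ is nilpotent on $M^i(k)$ whenever $i<d$ and $k_\tau\le-n$ for all $\tau$. We fix $n$ and use induction on $\sum_\tau|k_\tau|$, for all $i<d$ at once.

Suppose first that every $k_\tau$ is $-n$ or $-n-1$, and let $J=\{\tau:k_\tau=-n\}$. Then $k-\one_J=-(n+1)\one_\Sigma$, so $M^i(k-\one_J)=0$ by Theorem \ref{input}(3). By Lemma \ref{factor}(2), $M^i(k)$ is killed by $\prod_{\tau\in J}\theta_\tau=\prod_{\tau\in J}(H_\tau-n)$, and hence by $P_n$.

Otherwise $k_\tau\le-n-2$ for some $\tau$. Then \eqref{les}, with $m=1$ and $k+2\cdot\one_\tau$ in place of $k$, contains
\[
M^{i-1}(k+2\cdot\one_\tau)\to M^i(k)\to M^i(k+\one_\tau)^{\oplus2}.
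\]
By induction $P_n$ is nilpotent on both outer terms, so it is nilpotent on the middle one. This proves the claim.

Now let $i<d$ and $k_\tau\le-d$ for all $\tau$. By the claim, $P_0,\dots,P_d$ are commuting nilpotent operators on $M^i(k)$. As a polynomial in $n$, $P_n$ has leading term $(-n)^d$. Taking its $d$-th finite difference gives
\[
\sum_{n=0}^d(-1)^n\binom dnP_n=d!.
\]
Thus $d!$ is nilpotent on the $C$-vector space $M^i(k)$, which must be zero.
\end{proof}

\begin{cor}\label{vanJ}
Let $J\subseteq\Sigma$. If $k_\tau\le-d$ for all $\tau\in J$, then $M^i(k)=0$ for $i<|J|$.
\end{cor}

\begin{proof}
We use descending induction on $|J|$, starting from Proposition \ref{vanall}. If $J\ne\Sigma$, pick $\tau\notin J$ and $m\ge1$ with $k_\tau-m\le-d$. Since $i+1<|J\cup\{\tau\}|$, the statement for $J\cup\{\tau\}$ gives $M^i(k-m\one_\tau)=0$ and $M^{i+1}(k-2m\one_\tau)=0$. Hence $M^i(k)=0$ by \eqref{les}.
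\end{proof}

\begin{proof}[Proof of Theorem \ref{root}]
By Corollary \ref{vanJ}, $M^i(-d\one_J)=0$. By Lemma \ref{factor}(1), $\prod_{\tau\in J}e_\tau^d$ kills $M^i(0)$. This module contains $\tilde H^i(K^p)^{\la}_E$ by Theorem \ref{input}(2).
\end{proof}

To pass to Theorem \ref{MT} we need a classical fact about $\fsl_2$.

\begin{lem}\label{codim}
The two-sided ideal $I\subseteq U(\fsl_2(E))$ generated by $e^d$ has finite codimension.
\end{lem}

\begin{proof}
The ideal $I$ is stable under the locally nilpotent derivation $\mathrm{ad}f$, hence under the automorphisms $\exp(t\,\mathrm{ad}f)$, $t\in E$. So it contains $u_t^d$, where $u_t=\exp(t\,\mathrm{ad}f)(e)=e-th-t^2f$. The elements $u_0,u_1,u_2$ form a basis of $\fsl_2(E)$. By the Poincar\'e--Birkhoff--Witt theorem, the quotient by $I$ is spanned by the monomials $u_0^au_1^bu_2^c$ with $0\le a,b,c<d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
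Write $\Pi=\tilde H^i(K^p)^{\la}_E$, and let $I_\tau\subseteq U(\fsl_{2,\tau}(E))$ be the ideal of Lemma \ref{codim}. With $\mathfrak z$ the center of $\Lie\rmG_E$, we have
\[
U(\Lie\rmG_E)=U(\mathfrak z)\otimes\bigotimes_{\tau\in\Sigma}U(\fsl_{2,\tau}(E)).
\]
For $J\subseteq\Sigma$, let $I(J)$ be obtained from this tensor product by replacing the $\tau$-th factor with $I_\tau$ for each $\tau\in J$. Then $I(J)I_\tau\subseteq I(J\cup\{\tau\})$ for $\tau\notin J$. Moreover $I(J)$ is the two-sided ideal generated by $\prod_{\tau\in J}e_\tau^d$. By Theorem \ref{root}, it kills $\Pi$ when $|J|>i$.

List the subsets of $\Sigma$ with at most $i$ elements as $J_1=\emptyset,J_2,\dots,J_r$, in order of non-decreasing size. For $0\le j\le r$ put
\[
\Fil^j=\{v\in\Pi:\ I(J_l)v=0\text{ for all }l\text{ with }j<l\le r\}.
\]
These are $\Lie\rmG_E$-submodules, and $0=\Fil^0\subseteq\dots\subseteq\Fil^r=\Pi$. Let $1\le j\le r$ and $\tau\notin J_j$. The set $J_j\cup\{\tau\}$ either occurs later in the list or has more than $i$ elements. In both cases
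\[
I(J_j)I_\tau\Fil^j\subseteq I(J_j\cup\{\tau\})\Fil^j=0,
\]
so $I_\tau\Fil^j\subseteq\Fil^{j-1}$. Thus $\Fil^j/\Fil^{j-1}$ is killed by $I_\tau$ for each of the $d-|J_j|\ge d-i$ embeddings $\tau\notin J_j$. These ideals have finite codimension by Lemma \ref{codim}.
\end{proof}

\section{Applications}

\begin{para}
In \cite[\S3]{Pan26}, Theorem \ref{MT} is used to bound the Gelfand--Kirillov dimension of completed cohomology and to prove the density of algebraic vectors in middle degree. We refer there for those deductions, and record only the additional information given by our proof.
\end{para}

\begin{cor}
The filtration in Theorem \ref{MT} can be chosen to consist of closed $\rmG(\Q_p)$-subrepresentations and to have at most $\sum_{a=0}^i\binom da$ graded pieces. Every finite-dimensional algebra in the statement can be taken to be
\[
\prod_{m=0}^{d-1}\End_E(\Sym^mE^2).
\]
\end{cor}

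\begin{proof}
Take the filtration constructed above, which has the stated length. The algebra $U(\fsl_2(E))/I$ is finite-dimensional, so it is semisimple by Weyl's theorem. Its simple modules are the $\Sym^mE^2$ killed by $e^d$, namely those with $m<d$. This identifies it with the displayed product. In particular $I$ is the annihilator of a representation of $\GL_2(E)$, so each $I(J)$ is stable under the adjoint action of $\rmG(\Q_p)$. Hence $\Fil^j$ is $\rmG(\Q_p)$-stable. It is closed because the enveloping algebra acts by continuous operators.
\end{proof}

\begin{rem}
The exponent $d$ in Theorem \ref{root} cannot be lowered for all $i$ using only properties (1) and (3) of Theorem \ref{input}. The line bundle $\cO_\Fl(0,1,\dots,d-1)$ on $\Fl$ has both properties: it is killed by $\mathfrak n^0$, and its twist by $-n\one_\Sigma$ has no cohomology for $1\le n\le d$ and has cohomology only in degree $d$ for $n>d$. Its space of global sections is $\bigotimes_{m=0}^{d-1}\Sym^mC^2$, on which $e_\tau^{d-1}\ne0$ for the last embedding $\tau$. We do not claim that the exponent is optimal for completed cohomology itself.
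\end{rem}

\end{document}
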